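\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nb}{\textup{N}}
\newcommand{\VS}{\operatorname{V}}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}

\title{Recognising Thick Forests with 2SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is a \emph{thick forest} if its vertices can be partitioned into cliques whose contraction leaves a forest. Dyer and M\"uller showed that thick forests with $n$ vertices and $m$ edges can be recognised, and a suitable partition found, in $\cO(mn)$ time and linear space.

We give a simpler proof, with the same bounds. The algorithm builds an elimination tree and computes two bits at each of its vertices by solving at most three instances of 2SAT. The only result we assume is the linear time algorithm for 2SAT.
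\end{abstract}

\section{Introduction}\label{sec:intro}

We consider partitions of the vertices of a graph into nonempty cliques, called \emph{nodes}. The \emph{thin graph} of such a partition has the nodes as its vertices, two being adjacent if some edge joins them. Two adjacent nodes form a \emph{link}. We call the partition a \emph{model} if its thin graph is a forest, and a graph which has a model is a \emph{thick forest}.

The central result of Dyer and M\"uller~\cite{DM} is that these graphs can be recognised efficiently. Our purpose is to give a short proof.

\begin{thm}[Dyer and M\"uller]\label{thm:main}
Given a graph $G$ with $n$ vertices and $m\geq1$ edges, we can decide whether $G$ is a thick forest, and find a model if it is, in $\cO(mn)$ time and $\cO(m+n)$ space.
\end{thm}

The difficulty is that a graph may have exponentially many models, and a choice of node which works locally may fail far away. We deal with this by postponing every choice until its consequences are known. In section~\ref{sec:tree} we fix an elimination tree of $G$. In section~\ref{sec:link} we show that, when choosing a link, we need only two bits of information about each subtree below it. In section~\ref{sec:sat} we show that the choice is then an instance of 2SAT. The algorithm is stated in section~\ref{sec:alg} and its complexity is bounded in section~\ref{sec:time}.

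\subsection{Previous work}\label{sec:previous}

The only earlier proof of Theorem~\ref{thm:main} that we know is that of~\cite[Sec.\,4]{DM}. It finds the nodes one at a time, using a recognition algorithm for \emph{unipolar} graphs, where the thin graph is a star. It requires a description of all the ways in which a graph can be unipolar, a separate treatment of induced 4-cycles, and a procedure which goes back along a path to correct wrongly chosen nodes. None of these is needed here, and we use no result from~\cite{DM}.

The tools we use have precedents. Stacho~\cite{Stacho} decided 2-subcolourability of chordal graphs by dynamic programming over a tree. As shown in~\cite{DM}, this is the chordal case of our problem. Eschen and Wang~\cite{EW} recognised unipolar graphs by combining a minimal triangulation with 2SAT, and McDiarmid and Yolov~\cite{McYo} also used 2SAT in their $\cO(n^2)$ algorithm for that class. Fixing a representative of each clique, so that every other vertex has only two possible positions, is a standard device for partition problems with a fixed pattern. See MacGillivray and Yu~\cite{MacYu}, and Feder, Hell, Klein and Motwani~\cite{FHKM}. Our elimination tree is in the spirit of the minimal elimination orderings of Ohtsuki~\cite{Ohtsuki} and of Rose, Tarjan and Lueker~\cite{RTL}, although we prove directly the two properties that we need. What we add is the recurrence of section~\ref{sec:link}, which makes these tools sufficient for an arbitrary thin forest.

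\subsection{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and are given by adjacency lists. For a vertex $v$ of $G=(V,E)$, its set of neighbours is $\Nb(v)$, and $\Nb[v]=\Nb(v)\cup\{v\}$. For $X\subseteq V$, the set of vertices outside $X$ with a neighbour in $X$ is $\Nb(X)$, and $G-X=G[V\sm X]$. We identify a component with its vertex set. A vertex is \emph{complete} to a set if it is adjacent to all its members.

A model of $G$ \emph{restricts} to a model of $G[X]$, by intersecting each node with $X$ and discarding empty sets. We need one other fact about models.

\begin{prop}\label{prop:one}
If $K$ is a node in a model of $G$, and $D$ is a component of $G-K$, then the vertices of $D$ with a neighbour in $K$ all belong to the same node.
\end{prop}
\begin{proof}
The nodes meeting $D$ induce a connected subgraph of the thin graph which avoids $K$. If two of them were adjacent to $K$, there would be a cycle.
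\end{proof}

An instance of 2SAT is a conjunction of clauses, each with at most two literals. The algorithm of Aspvall, Plass and Tarjan~\cite{APT} finds a satisfying assignment, or reports that there is none, in time linear in the number of variables and clauses. It works by depth-first search in the digraph of implications between literals. Apart from the adjacency lists of this digraph, it uses constant space per variable.

\section{Recognising a thick forest}\label{sec:recog}

Components can be treated separately, so from now on $G=(V,E)$ is connected and $n\geq2$. In particular, $n=\cO(m)$.

\subsection{Choosing an elimination tree}\label{sec:tree}

An \emph{elimination tree} $T$ of $G$ is obtained by choosing a root $r\in V$ and taking, as the subtrees below it, elimination trees of the components of $G-\{r\}$. Let $p(v)$ be the parent of $v\neq r$, and let $X_v$ consist of $v$ and its descendants. We write
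\[ Q_v=\Nb(X_v),\qquad G_v=G[X_v\cup Q_v]. \]
Both $G[X_v]$ and $G_v$ are connected, and we have $Q_r=\es$ and $G_r=G$. If $u$ is a child of $v$, then $v\in Q_u\subseteq Q_v\cup\{v\}$. Hence $G_u$ is an induced subgraph of $G_v$, and $Q_u$ consists of proper ancestors of $u$.

A \emph{cap} of $G_v$ is a set $A$, with $Q_v\cup\{v\}\subseteq A\subseteq\VS(G_v)$, which contains the parent of each of its members in $X_v\sm\{v\}$. Its \emph{fringe} is the set of $u\in X_v\sm A$ with $p(u)\in A$. The components of $G_v-A$ are then the sets $X_u$ for $u$ in the fringe, and each such $u$ has $Q_u\subseteq A$.

\begin{lem}\label{lem:tree}
In $\cO(mn)$ time we can find an elimination tree in which every $v\neq r$ has the following properties.
\begin{enumerate}[topsep=2pt,itemsep=0pt,label=(\alph*)]
\item If some vertex of $X_v$ is complete to $Q_v$, then so is $v$.\label{tree:a}
\item There is a neighbour $w\in Q_v$ of $v$ such that $v$ is joined to each vertex of $Q_v$ by a path whose interior lies in $X_v\sm\Nb(w)$.\label{tree:b}
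\end{enumerate}
\end{lem}
\begin{proof}
Suppose we have to choose the root $v$ for a connected set $X$, and let $Q=\Nb(X)$. List $X$ as $x_1,x_2,\ldots$ by breadth-first search in $G[X]$, starting at a vertex with the most neighbours in $Q$. Take the least $j\geq1$ such that every vertex of $Q$ has a neighbour in $\{x_1,\ldots,x_j\}$, and let $v=x_j$.

If some vertex of $X$ is complete to $Q$, then $x_1$ is, and $j=1$. This gives~\ref{tree:a}. If $Q\neq\es$, the choice of $j$ gives a $w\in Q$ whose only neighbour in $\{x_1,\ldots,x_j\}$ is $v$. This set is connected and contains a neighbour of each vertex of $Q$, which gives~\ref{tree:b}. Finding $v$ and the components of $G[X\sm\{v\}]$ takes $\cO(m)$ time, and is done $n$ times.
\end{proof}

We fix such a tree $T$ for the rest of the paper.

\subsection{Describing a link}\label{sec:link}

We call $v$ \emph{feasible} if $G_v$ has a model in which $Q_v$ is contained in a node, and \emph{exact} if it has one in which $Q_v$ is itself a node. These are the two bits that we will compute. Observe that $G$ is a thick forest if and only if $r$ is feasible.

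A \emph{plan} for $v$ consists of a colouring of the vertices of $G_v$ with red and blue, a cap $A$ of $G_v$, and a set $B$ with $A\subseteq B\subseteq\VS(G_v)$, such that
\begin{enumerate}[topsep=2pt,itemsep=0pt,label=(P\arabic*),leftmargin=3.5em]
\item $Q_v$ is red, and either all vertices are red, or $v$ is blue and $v\neq r$;\label{P1}
\item every edge whose ends have different colours has both ends in $A$;\label{P2}
\item any two vertices of $B$ with the same colour are adjacent;\label{P3}
\item every vertex in the fringe of $A$ is feasible, and is exact or belongs to $B$.\label{P4}
\end{enumerate}
Informally, the colours are the two sides of a link, and $A$ is the part of the link that is chosen at $v$. A fringe vertex in $B$ marks a subtree into which one of the two nodes will be extended. Condition~\ref{P3} allows at most one such subtree for each node.

The next two lemmas show that plans determine both bits.

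\begin{lem}\label{lem:sound}
If $v$ has a plan, then $v$ is feasible. If it has a plan in which $X_v$ is blue, then $v$ is exact.
\end{lem}
\begin{proof}
Let $K$ and $L$ be the red and blue parts of $A$. These are cliques by~\ref{P3}, with $K\neq\es$ and $Q_v\subseteq K$ by~\ref{P1}. Let $u$ be in the fringe. Since $X_u$ is connected and avoids $A$, condition~\ref{P2} makes $G_u$ monochromatic. So $Q_u\subseteq K$ if $u$ is red, and $Q_u\subseteq L$ if $u$ is blue. By~\ref{P4}, we can choose a model of $G_u$ with a node $M_u\supseteq Q_u$, taking $M_u=Q_u$ if $u$ is exact.

Let $K^*$ be the union of $K$ and the sets $M_u$ for the red fringe vertices $u$. An exact $u$ adds nothing to $K$. Any other such $u$ lies in $B$, so is complete to $K$ by~\ref{P3}, and hence $K\subseteq Q_u\subseteq M_u$. There is at most one of the latter kind, again by~\ref{P3}, because fringe vertices are pairwise nonadjacent. Thus $K^*$ is either $K$ or some $M_u$, and so is a clique. In the same way, $L$ and the blue fringe vertices give a clique $L^*$, which we discard if it is empty.

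Now $K^*$, $L^*$ and the remaining nodes of the chosen models partition $\VS(G_v)$ into cliques. Every edge of $G_v$ lies in $G[A]$ or in $G_u$ for some fringe vertex $u$. So the thin graph consists of $K^*$ and $L^*$, with forests attached, each at a single vertex. It is therefore a forest, and $Q_v\subseteq K^*$. If $X_v$ is blue, there are no red fringe vertices and $K^*=K=Q_v$.
\end{proof}

\begin{lem}\label{lem:complete}
If $v$ is feasible, then it has a plan. If $v$ is exact, then it has a plan in which $X_v$ is blue.
\end{lem}
\begin{proof}
Take a model of $G_v$ with a node $K\supseteq Q_v$, where $K=Q_v$ if $v$ is exact, and $v\in K$ if $v=r$. If $v\in K$, colour every vertex red and let $L=\es$. Otherwise let $L$ be the node containing $v$, which is adjacent to $K$ because $p(v)\in K$ implies $Q_v\neq\es$, and $v$ has a neighbour in $Q_v$ by Lemma~\ref{lem:tree}\ref{tree:b}. In this case, colour the component of $G_v-K$ containing $L$ blue, and all other vertices red. By Prop.~\ref{prop:one}, every edge with differently coloured ends joins $K$ to $L$. In both cases~\ref{P1} holds, and $X_v$ is blue if $v$ is exact. Let
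\[ A=Q_v\cup\{v\}\cup\{u\in X_v: G_u\text{ contains both colours}\}. \]
This is a cap, since $G_u$ is a subgraph of $G_{p(u)}$. It satisfies~\ref{P2}, since $G_u$ contains all edges at $u$.

We claim that $A\subseteq K\cup L$. This is true for $Q_v\cup\{v\}$, so consider any other $u\in A$. Then both colours are used, so $p(v)\in K$ and $v\in L$. By induction down the tree, we may assume that $Q_u\subseteq K\cup L$. The connected graph $G_u$ has an edge with differently coloured ends, so it meets both $K$ and $L$. If $K$ meets $X_u$ then $p(v)\in Q_u$, and if $L$ meets $X_u$ then $v\in Q_u$. Hence $Q_u$ itself meets both $K$ and $L$.

Let $w\in Q_u$ be the neighbour of $u$ given by Lemma~\ref{lem:tree}\ref{tree:b}, and write $\{K,L\}=\{M,M'\}$ with $w\in M$. There is a path from $u$ to a vertex of $Q_u\cap M'$ whose interior avoids $\Nb[w]$, and therefore avoids the clique $M$. So either $u\in M$, or $u$ is in the component of $G_v-M$ containing $M'$. In the second case $u\in M'$ by Prop.~\ref{prop:one}, since $u$ and $M'$ both have neighbours in $M$. This proves the claim.

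Now let $u$ be in the fringe of $A$. Let $M=K$ if $u$ is red, and $M=L$ if $u$ is blue, so that $A\cap M$ is the part of $A$ with the colour of $u$. Since $G_u$ is monochromatic, $Q_u\subseteq A\cap M$. Restricting the model to $G_u$ shows that $u$ is feasible, and that it is exact if $M\cap X_u=\es$. Let $B$ consist of $A$ and the fringe vertices which are not exact. Then~\ref{P4} holds.

For $u\in B\sm A$, choose $z_u\in M\cap X_u$. This vertex is complete to $A\cap M$, so $Q_u=A\cap M$. By Lemma~\ref{lem:tree}\ref{tree:a}, $u$ is also complete to $A\cap M$. Finally, distinct $u,u'\in B\sm A$ cannot have the same colour, or $z_uz_{u'}$ would be an edge between different components of $G_v-A$. Thus~\ref{P3} holds.
\end{proof}

\subsection{Finding a plan}\label{sec:sat}

Let $d_v=|\Nb(p(v))\cap X_v|$ for $v\neq r$, and let $d_r=0$.

\begin{lem}\label{lem:sat}
Suppose we know which vertices of $X_v\sm\{v\}$ are feasible and which are exact. Then we can find a plan for $v$, or show that there is none, in $\cO\bigl(m+n(\deg(v)+d_v)\bigr)$ time and $\cO(m)$ space. The same is true for plans in which $X_v$ is blue.
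\end{lem}
\begin{proof}
We first compute $X_v$ and $Q_v$, and check that $Q_v$ is a clique, since otherwise there is no plan. This takes $\cO(m)$ time. Each vertex $u$ of $G_v$ is given three Boolean variables: its colour $c_u$, and $a_u,b_u$ for membership of $A,B$ respectively. We try the two alternatives in~\ref{P1} separately. Each of them fixes all the variables on $Q_v\cup\{v\}$, and we claim that in each,
\begin{center}
$(*)$\quad for every vertex $u$, either $c_u$ is forced, or both $a_u$ and $b_u$ are forced.
\end{center}
This is immediate if all vertices are red. Otherwise $B$ contains the red vertex $p(v)$ and the blue vertex $v$, and there are three cases for $u\in X_v\sm\{v\}$.
\begin{enumerate}[topsep=2pt,itemsep=0pt,label=(\roman*)]
\item If $u$ is adjacent to both, then $u\in A\subseteq B$ by~\ref{P2}.
\item If $u$ is adjacent to neither, then $u\notin B$ by~\ref{P3}, and so $u\notin A$.
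\item If $u$ is adjacent to exactly one, then it has the colour of that one. Otherwise~\ref{P2} would put $u$ in $B$, and~\ref{P3} would make it adjacent to the other.
\end{enumerate}
This proves $(*)$. In both alternatives,~\ref{P3} also forces $B$ to be contained in
\[ R=Q_v\cup\Nb[v]\cup\bigl(\Nb(p(v))\cap X_v\bigr), \]
where the last term is omitted if $v=r$. We fix all these forced values, including $a_u=b_u=\textsf{false}$ for $u\notin R$.

The requirements that $A$ is a cap, that $A\subseteq B$, and~\ref{P4} amount to the following implications, for $u\in X_v\sm\{v\}$:
\begin{gather*}
a_u\Rightarrow a_{p(u)},\qquad a_u\Rightarrow b_u,\\
a_{p(u)}\Rightarrow a_u\ \text{ if $u$ is not feasible},\qquad
a_{p(u)}\Rightarrow b_u\ \text{ if $u$ is not exact}.
\end{gather*}
Conditions~\ref{P2} and~\ref{P3} amount to the following clauses, for each colour $\gamma$ and each ordered pair of distinct vertices $u,w$ of $G_v$:
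\begin{align}
&a_u\vee(c_u\neq\gamma)\vee(c_w=\gamma) &&\text{if }uw\in E,\label{eq:edge}\\
&\neg b_u\vee(c_u\neq\gamma)\vee\neg b_w\vee(c_w\neq\gamma) &&\text{if }uw\notin E\text{ and }u,w\in R.\label{eq:nonedge}
\end{align}
By $(*)$, at most two literals in each clause are unfixed, so we have an instance of 2SAT. To require that $X_v$ is blue, we use only the second alternative and add unit clauses.

There are $\cO(m+|R|^2)$ clauses. As $Q_v$ is a clique, $|Q_v|^2=\cO(m)$, and hence $|R|^2=\cO\bigl(m+n(\deg(v)+d_v)\bigr)$. This gives the time bound. For the space bound, we do not store the clauses~\eqref{eq:nonedge}. The implications they give from a literal of $u$ can be generated during the search, in $\cO(|R|+\deg(u))$ time in all, by moving two pointers along sorted lists of $R$ and $\Nb(u)$. There are only $\cO(m)$ other clauses.
\end{proof}

\subsection{Constructing a model}\label{sec:alg}

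The complete algorithm is as follows.

\medskip\noindent\texttt{THICKTREE}
\begin{enumerate}[topsep=2pt,itemsep=0pt,label=(\arabic*)]
\item Construct the tree $T$ of Lemma~\ref{lem:tree}.\label{step1}
\item Visit the vertices of $T$, children before parents. Using Lemma~\ref{lem:sat}, mark $v$ feasible if it has a plan, and exact if it has a plan in which $X_v$ is blue.\label{step2}
\item If $r$ is not feasible, reject $G$. Otherwise accept $G$, and put $r$ in a queue.\label{step3}
\item While the queue is nonempty, remove a vertex $v$ and recompute a plan for it, with $X_v$ blue if $v$ is exact. Add the red vertices of $A\cap X_v$ to the node containing $p(v)$, or to a new node if $v=r$. Put the blue vertices of $A$, if any, in a new node. Add the fringe of $A$ to the queue.\label{step4}
\end{enumerate}
\medskip

By Lemmas~\ref{lem:sound} and~\ref{lem:complete} and induction, step~\ref{step2} marks every vertex correctly. So $G$ is accepted if and only if it is a thick forest. Step~\ref{step4} is the construction in the proof of Lemma~\ref{lem:sound}, applied recursively from the root, and so it produces a model.

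For example, let $G$ be the 4-cycle $(\mathsf{abcd})$. Step~\ref{step1} can give the path $\mathsf{a,b,d,c}$ rooted at $\mathsf a$, with $Q_{\mathsf b}=\{\mathsf a\}$, $Q_{\mathsf d}=\{\mathsf{a,b}\}$ and $Q_{\mathsf c}=\{\mathsf{b,d}\}$. Then $\mathsf c$ is not feasible, but $\mathsf d$ is exact, with $\mathsf{c,d}$ blue and $A=B=V$. The vertex $\mathsf b$ is not exact, since colouring $\mathsf{b,c,d}$ blue would put the nonadjacent vertices $\mathsf{b,d}$ in $A$. It is feasible, by the all-red plan with $A=B=\{\mathsf{a,b}\}$. The root has the all-red plan with $A=\{\mathsf a\}$ and $B=\{\mathsf{a,b}\}$, and we obtain the nodes $\{\mathsf{a,b}\}$ and $\{\mathsf{c,d}\}$. If a second 4-cycle is attached at $\mathsf a$, the root has two children which are not exact. Both must be red and in $B$, contrary to~\ref{P3}, so that graph is rejected.

\subsection{Running time analysis}\label{sec:time}

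Step~\ref{step1} takes $\cO(mn)$ time. No vertex enters the queue twice, so steps~\ref{step2} and~\ref{step4} apply Lemma~\ref{lem:sat} at most three times to each vertex. The sets $X_v$ for the children $v$ of any vertex $u$ are disjoint, so the corresponding $d_v$ sum to at most $\deg(u)$. Hence $\sum_v d_v\leq2m$, and the total time is
\[ \cO\Bigl(\sum_{v\in V}\bigl(m+n(\deg(v)+d_v)\bigr)\Bigr)=\cO(mn). \]
The sets awaiting a root in step~\ref{step1} are disjoint, so that step uses $\cO(m)$ space. Between applications of Lemma~\ref{lem:sat} we keep only $G$, $T$, the queue, and two bits and a node label for each vertex. So the whole algorithm uses $\cO(m)$ space. Applying it to each component of an arbitrary graph completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
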